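\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema}{Remark}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\G{\Gamma}
\def\T{\mathfrak B}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}
\title[Betti numbers of flat manifolds]{Real Bott manifolds and the Betti numbers of flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20H15, 53C20; Secondary 20J06, 57S12}
\keywords{real Bott manifold, flat riemannian manifold, almost flat manifold, Betti number, Gromov's conjecture.}

\begin{abstract}
The mod $2$ Betti numbers of an $n$-dimensional real Bott manifold add up to $2^n$, the largest value that a conjecture of Gromov allows for a closed manifold of nonnegative curvature. We prove the conjecture mod $2$ for flat manifolds of dimension at most $15$, and for flat and almost flat manifolds of any dimension whose holonomy group has quaternion-free or metacyclic Sylow $2$-subgroups. In this range the flat manifolds which attain the bound are exactly the real Bott manifolds. There are parallel results at odd primes. For arbitrary holonomy we do not reach $2^n$, but we prove the bound $2.53^n$, over every field and for every closed aspherical manifold with virtually polycyclic fundamental group.
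\end{abstract}

\maketitle

\section{Introduction}

A \emph{real Bott manifold} of dimension $n$ is obtained from a point by passing $n$ times to the projectivization of a sum of two real line bundles. It carries a flat riemannian metric, and its mod $2$ Betti numbers are the binomial coefficients $\binom ni$. Kamishima and Masuda \cite{ka-ma} showed that real Bott manifolds are distinguished by their mod $2$ cohomology rings. Masuda \cite{masu} classified them by three operations on matrices and found at least $2^{(n-2)(n-3)/2}$ of them for $n\ge2$; see also \cite{cmo}. Here we study their position among all flat manifolds.

Write $\beta(M;F)=\sum_i\dim H^i(M;F)$ for the total Betti number of $M$ over a field $F$. All manifolds are connected. Gromov \cite{grom81} bounded $\beta(M;F)$ in terms of $n$ for closed $n$-manifolds of nonnegative sectional curvature, and Abresch \cite{abre} improved the bound. Gromov conjectured that the torus is extremal, that is,
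\begin{equation}\label{conj}
\beta(M;F)\le 2^n
\end{equation}
(see \cite[Section 2]{wilk}). For a flat manifold, \eqref{conj} follows by transfer to the covering torus unless the characteristic $p$ of $F$ divides the order of the holonomy group. In the remaining case the covering torus gives no such bound, because a free quotient by a $p$-group can have larger mod $p$ Betti numbers than the space itself.

A $2$-group is \emph{quaternion-free} if no quotient of a subgroup is the quaternion group $Q_8$. Abelian and dihedral $2$-groups are examples. Our main result says that, in a wide range, real Bott manifolds are precisely the flat manifolds with the largest mod $2$ cohomology.

\begin{theo}\label{main}
Let $M$ be a closed flat $n$-manifold, $p$ a prime and $G_p$ a Sylow $p$-subgroup of the holonomy group of $M$. Assume one of the following.
\begin{enumerate}
\item[(1)] $p=2$ and $n\le15$, or $p$ is odd and $n<2p(p-1)$.
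\item[(2)] $G_p$ is abelian, or $p=2$ and $G_2$ is quaternion-free or metacyclic.
\end{enumerate}
Then $\beta(M;\Z/p)\le2^n$. For $p=2$, equality holds if and only if $M$ is affinely diffeomorphic to a real Bott manifold. For odd $p$, it holds if and only if $M$ is a torus.
\end{theo}

Thus the classification in \cite{masu} is, in this range, the classification of the equality case of \eqref{conj} in characteristic $2$.

\begin{coro}
Inequality \eqref{conj} holds over every field for flat manifolds of dimension at most $11$, and for flat manifolds of any dimension whose holonomy group has abelian Sylow subgroups.
\end{coro}

By theorems of Gromov and Ruh \cite{grom78,ruh}, a closed almost flat manifold is an infra-nilmanifold. Its holonomy group is the finite quotient of its fundamental group by the maximal nilpotent normal subgroup.

\begin{theo}\label{main1}
If $M$ is a closed almost flat $n$-manifold whose holonomy group satisfies condition {\rm(2)} above, then $\beta(M;\Z/p)\le2^n$. If $G_2$ is quaternion-free, then $\dim H^i(M;\Z/2)\le\binom ni$ for every $i$.
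\end{theo}

We have not proved \eqref{conj} for all flat manifolds. Without any hypothesis on the holonomy we obtain the following.

\begin{theo}\label{main2}
Let $M$ be a closed aspherical $n$-manifold, $n\ge1$, with virtually polycyclic fundamental group; for instance, a flat or almost flat manifold. Then for every field $F$,
\[
\beta(M;F)\le\bigl(3/\sqrt[4]2\,\bigr)^n<2.53^n .
\]
\end{theo}

The closest earlier results known to us concern low degrees. Dekimpe and Penninckx conjectured that the fundamental group of a flat $n$-manifold has $n$ generators, which bounds the first Betti number over every field. They proved this for elementary abelian holonomy, and Adem, Dekimpe, Petrosyan and Putrycz \cite{adpp} proved it for holonomy of odd prime power order; see \cite{chun} for an account. The mod $2$ cohomology of flat manifolds of diagonal type is studied in \cite{cmr}. For poly-$\Z$ fundamental groups, \eqref{conj} is immediate from the Wang sequence.

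Our tools are classical. We fibre a flat manifold over a flat orbifold, use the spectral sequence of an equivariant cell decomposition, and pass to subgroups by means of vanishing products of classes of degree one. The use of such products for induction goes back to Serre \cite{serr65}. The point is to organize these steps so that each dimension costs a factor of at most two.

Section~\ref{sect:rbott} gives a criterion for a flat manifold to be a real Bott manifold. In Section~\ref{sect:red} we attach a number $c(\Pi)$ to a crystallographic group $\Pi$ and give three ways to estimate it. Irreducible holonomy of small degree is treated in Section~\ref{sect:small}. The inequalities in the three theorems are proved in Section~\ref{sect:bound}, and the case of equality in Section~\ref{sect:equal}.

\section{Real Bott manifolds among flat manifolds}\label{sect:rbott}

A \emph{crystallographic group} of dimension $m$ is a discrete cocompact group $\Pi$ of isometries of an $m$-dimensional Euclidean space $V$. It is a \emph{Bieberbach group} if it is torsion-free. Its translations form a lattice $L$, and the holonomy group $G=\Pi/L$ is a finite subgroup of $\GL(L\otimes\Q)$. A subspace of $V$ is \emph{rational} if it is spanned by vectors of $L$. The words irreducible, summand and diagonalizable always refer to $L\otimes\Q$. For $H\subset G$ we write $\Pi_H$ for the preimage of $H$ in $\Pi$.

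We use Minkowski's lemma: an integer matrix of finite order which is congruent to $1$ modulo some $k\ge3$ equals $1$. In particular, a matrix of finite order which is congruent to $1$ modulo $2$ has square $1$.

Let $\T(n)$ be the set of strictly upper triangular $n\times n$ matrices over $\Z/2$. For $A=(A^i_j)\in\T(n)$, let $a_i$ be the involution of $(S^1)^n$ which sends $z_i$ to $-z_i$, conjugates the coordinates $z_j$ with $A^i_j=1$, and fixes the others. The real Bott manifolds are the quotients $M(A)=(S^1)^n/\langle a_1,\dots,a_n\rangle$, see \cite[Section 2]{masu}. The fundamental group $\G(A)$ is an extension of $(\Z/2)^n$ by $\Z^n$. It is generated by lifts of the $a_i$ whose squares form a basis of $\Z^n$.

For a group $\G$, let $\G^2$ be the subgroup generated by all squares, so that $\G/\G^2=H_1(\G;\Z/2)$. The description above gives
\begin{equation}\label{bott}
\G(A)^2=\Z^n,\quad\text{and $\G(A)$ acts trivially on $\Z^n/2\Z^n$.}
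\end{equation}

\begin{lemm}\label{recog}
Let $M$ be a closed flat $n$-manifold with fundamental group $\G$. Suppose that its first two mod $2$ Betti numbers are $b_1=n$ and $b_2=\binom n2$, and that the translations in $\G^2$ have odd index in $\G^2$. Then $M$ is affinely diffeomorphic to a real Bott manifold.
\end{lemm}

\begin{proof}
Put $E=\G/\G^2\cong(\Z/2)^n$, and let $\Delta$ be the lattice of translations in $\G^2$. With $\Z/2$ coefficients, the sequence
\[
H^1(\G^2)^\G\to H^2(E)\to H^2(\G)
\]
is exact, so its first term has dimension at least $\binom{n+1}2-\binom n2=n$. Restriction from $\G^2$ to $\Delta$ is injective, and $H^1(\Delta)$ has dimension $n$. Hence $\G$ acts trivially on $\Delta/2\Delta$. It follows that every holonomy element $g$ has square $1$, so $\G^2=\Delta$. It also follows that the projections $(1\pm g)/2$ preserve $\Delta$, so $\Delta$ has a basis of common eigenvectors.

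This basis identifies $M$ with $(S^1)^n/E$, where $E$ acts on each circle through an elementary abelian $2$-subgroup of $O(2)$. After rotating the coordinates, $e\in E$ multiplies the real and imaginary parts of $z_j$ by $(-1)^{x_j(e)}$ and $(-1)^{y_j(e)}$, for linear forms $x_j,y_j$ on $E$. It has a fixed point on the $j$-th circle unless $x_j(e)=y_j(e)=1$. Since $E$ acts freely, any choice of one form from each pair $\{x_j,y_j\}$ is a basis of the dual of $E$.

Write $y_j=x_j+\sum_iA^i_jx_i$. We have just shown that all principal minors of $I+A$ equal $1$. By \cite[Lemma 3.3]{ma-pa}, a matrix $A$ over $\Z/2$ with this property lies in $\T(n)$ after a simultaneous permutation of rows and columns. The basis of $E$ dual to the $x_j$ then acts as $a_1,\dots,a_n$.
\end{proof}

\section{Three reductions}\label{sect:red}

Fix a prime $p$ and a real number $t$ with $0<t\le1$. From now on coefficients are in $\Z/p$, and $\Pi$ denotes a crystallographic group of dimension $m$ \emph{whose holonomy group $G$ is a $p$-group}. Finite subgroups of $\Pi$ embed in $G$, so they are $p$-groups. For any group $\G$ we put
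\[
b_i(\G)=\dim H^i(\G),\qquad P(\G)=\sum_ib_i(\G)t^i\in[1,\infty].
\]
By transfer,
\begin{equation}\label{transfer}
b_i(\G)\le b_i(\G')\quad\text{if $\G'$ has finite index prime to $p$ in $\G$.}
\end{equation}

\begin{defi}
For an epimorphism $\G\to\Pi$, let $\G_K$ denote the preimage of a subgroup $K$ of $\Pi$, and let $\|\G\|$ be the supremum of $P(\G_K)$ over the finite subgroups $K$. We define $c(\Pi)$ to be the least constant such that
\[
P(\G)\le c(\Pi)\,\|\G\|
\]
for every epimorphism $\G\to\Pi$ with $\|\G\|<\infty$.
\end{defi}

If $\Pi$ is torsion-free, the identity map gives $P(\Pi)\le c(\Pi)$. Allowing torsion in $\Pi$ is what makes an induction possible.

\medskip\noindent
{\bf 1st reduction: cells.} In the next lemma the stabilizer of a cell need not fix the cell pointwise.

\begin{lemm}\label{cells}
Suppose that $\Pi$ preserves a polyhedral cell decomposition of $V$, and let $\sigma$ run over representatives of the orbits of cells. For an epimorphism $\G\to\Pi$, let $\G_\sigma$ be the stabilizer of $\sigma$ in $\G$. Then $b_i(\G)\le\sum_\sigma b_{i-\dim\sigma}(\G_\sigma)$. Consequently
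\[
P(\G)\le\sum_\sigma t^{\dim\sigma}P(\G_\sigma)
\quad\text{and}\quad c(\Pi)\le\sum_\sigma t^{\dim\sigma}.
\]
\end{lemm}

\begin{proof}
Since $V$ is contractible, there is a spectral sequence converging to $H_*(\G)$ with $E^1_{jk}=\bigoplus_{\dim\sigma=j}H_k(\G_\sigma)$, where the coefficients are twisted by the orientation character of $\sigma$ \cite[VII.7]{brow}. This character factors through a finite $p$-group, so it is trivial modulo $p$.
\end{proof}

A Dirichlet tiling has finitely many orbits of cells. So $c(\Pi)$ is finite, and all $b_i(\G)$ are finite when $\|\G\|$ is.

\medskip\noindent
{\bf 2nd reduction: invariant subspaces.} Let $U$ be a $G$-invariant rational subspace of $V$. Then $\Pi$ acts on $V/U$ through a crystallographic group $\bar\Pi$. A finite subgroup $K$ of $\bar\Pi$ fixes a point of $V/U$, so its preimage in $\Pi$ preserves a translate of $U$. The preimage contains $L\cap U$, hence acts on this translate through a crystallographic group $\Pi(K)$, with finite kernel. The holonomy group of $\Pi(K)$ consists of the restrictions to $U$ of the linear parts of the preimage.

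\begin{lemm}\label{sub}
Let $\G\to\Pi$ be an epimorphism, and let $\G_K$ be the preimage of a finite subgroup $K$ of $\bar\Pi$. Then $P(\G_K)\le c(\Pi(K))\|\G\|$, where $\|\G\|$ refers to $\Pi$. Consequently
\[
c(\Pi)\le c(\bar\Pi)\,\sup_Kc(\Pi(K)).
\]
\end{lemm}

\begin{proof}
A finite subgroup of $\Pi(K)$ has finite preimage in $\Pi$. Apply the definition of $c$ first to $\G_K\to\Pi(K)$ and then to $\G\to\bar\Pi$.
\end{proof}

\noindent
{\bf 3rd reduction: subgroups of index $p$.} We regard a nonzero element of $H^1(\G)$ as an epimorphism $\G\to\Z/p$.

\begin{lemm}\label{index}
Suppose that all $b_i(\G)$ are finite. Let $u,v,u_1,u_2,u_3$ be nonzero elements of $H^1(\G)$.
\begin{enumerate}
\item[(a)] If $p=2$ and $uv=0$, then $2b_i(\G)\le b_i(\ker u)+b_i(\ker v)$.
\item[(b)] If $p=2$ and $u_1u_2u_3=0$, then
\[
(1+t^2)P(\G)\le P(\ker u_1)+tP(\ker u_2)+t^2P(\ker u_3).
\]
\item[(c)] If $u$ lifts to a homomorphism $\G\to\Z/p^2$, then $P(\G)\le P(\ker u)$.
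\item[(d)] If $t<1$, then $P(\G)\le P(\ker u)/(1-t)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $p=2$. For $a\in H^d(\G)$, let $q_i(a)$ and $k_i(a)$ be the dimensions of the cokernel and the kernel of multiplication by $a$, both taken in $H^i(\G)$. The Gysin sequence of a double covering gives
\[
b_i(\ker u)=q_i(u)+k_i(u).
\]
If $uv=0$, the multiples of $u$ are killed by $v$, so $b_i(\G)\le q_i(u)+k_i(v)$. Adding the same inequality with $u$ and $v$ exchanged proves (a).

Put $N(a)=\sum_i\bigl(q_i(a)+t^{d-1}k_i(a)\bigr)t^i$. If $a'$ has degree $d'$, then
\[
q_i(aa')\le q_i(a)+q_{i-d}(a'),\qquad k_i(aa')\le k_{i+d'}(a)+k_i(a').
\]
Hence $N(aa')\le N(a)+t^dN(a')$. Now $N(u_j)=P(\ker u_j)$, while the zero class of degree $3$ has $N=(1+t^2)P(\G)$. This proves (b).

For (c), let $\tilde\G=\{(\gamma,k)\in\G\times\Z\mid u(\gamma)=k\bmod p\}$. This is a central extension of $\G$ by $p\Z$. Its Euler class vanishes modulo $p$ because $u$ lifts to $\Z/p^2$, so $P(\tilde\G)=(1+t)P(\G)$. On the other hand $\tilde\G=(\ker u)\rtimes\Z$, so $P(\tilde\G)\le(1+t)P(\ker u)$.

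Part (d) follows from the Hochschild--Serre spectral sequence, since $\dim H^j(\Z/p;W)\le\dim W$ for every module $W$.
\end{proof}

Let $D_8$ be the dihedral group of order $8$. It has two nonzero mod $2$ classes of degree one with product zero. Pulling classes back from $G$, we obtain the following.

\begin{coro}\label{descend}
If $G$ maps onto $\Z/p^2$ or $D_8$, then $c(\Pi)\le c(\Pi_H)$ for some subgroup $H$ of index $p$ in $G$. For any normal subgroup $H$ of index $p^k$ and any $t<1$, we have $c(\Pi)\le(1-t)^{-k}c(\Pi_H)$.
\end{coro}

\section{Irreducible holonomy of small degree}\label{sect:small}

Every finite $p$-subgroup of $\GL(m;\Q)$ is conjugate into the wreath product $S_p\wr S_r$, where $r=[m/(p-1)]$, acting on the sum of $(\Q^{p-1})^r$ and a trivial representation \cite[\S1.4 and Theorem $1'$]{serr07}. We use this in the following form.

\smallskip
$(*)$ \emph{If $G\ne1$ is irreducible, then $L\otimes\Q$ is a direct sum of subspaces of dimension $p-1$ which $G$ permutes transitively. In particular $m=(p-1)p^s$ for some $s\ge0$. If $p=2$, then $G$ consists of signed permutation matrices in some basis.}
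\smallskip

When $m=1$, the group $\Pi$ is infinite cyclic or infinite dihedral. It preserves a subdivision of the line with one orbit of vertices and one orbit of edges. In the dihedral case the vertices are either one of the two orbits of reflection points. Hence
\begin{equation}\label{line}
c(\Pi)\le1+t\qquad(m=1).
\end{equation}
For $m\ge2$ we aim at the bound
\[
\varphi_m=(1+t)^m-t(1-t).
\]
The term $t(1-t)$ will be needed for the case of equality.

\begin{lemm}\label{odd}
If $p$ is odd and $G$ is irreducible of degree $m=p-1$, then $c(\Pi)\le\varphi_m$.
\end{lemm}

\begin{proof}
Here $G$ has order $p$ and $\Pi=L\rtimes G$, where $L$ is a module of rank one over $\Z[\zeta]$, $\zeta=e^{2\pi\sqrt{-1}/p}$. A vector of $L$ outside $(1-\zeta)L$ generates a submodule of index prime to $p$. By \eqref{transfer} we may therefore assume that $L\cong\Z[\zeta]$. Thus $V$ is the hyperplane $\sum x_i=0$ in $\R^p$, $L=V\cap\Z^p$, and $G$ permutes the coordinates cyclically.

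Intersect $V$ with the tiling of $\R^p$ by unit cubes. The vertices obtained are the points of $L$. A cell of dimension $j\ge1$ is cut from an open face $a+(0,1)^S$ with $a\in\Z^p$, $|S|=j+1$ and $1\le-\sum a_i\le j$. Its $L$-orbit is determined by $S$ and $\sum a_i$. The group $G$ permutes the nonempty proper subsets $S$ freely. So the number of $\Pi$-orbits of $j$-cells is $p-1$ for $j=p-1$, and
\[
\frac jp\binom p{j+1}=\binom{p-1}j-\frac1p\binom p{j+1}\le\binom{p-1}j-1
\]
for $1\le j\le p-2$. By Lemma~\ref{cells},
\[
c(\Pi)\le(1+t)^{p-1}-\sum_{j=1}^{p-2}(t^j-t^{p-1})\le\varphi_{p-1}.\qedhere
\]
\end{proof}

For the rest of this section let $p=2$. Suppose that $m=2$ and $G$ is irreducible. Then $\Pi$ contains a rotation of order $4$. The centers of such rotations form a square lattice, which is the union of two $L$-orbits. We say that $\Pi$ has \emph{type} I if it preserves each of these orbits, and \emph{type} II otherwise. (Type II is the plane group $p4g$.) If the stabilizer of some center maps onto $G$, then $\Pi$ has type I.

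Take the square tiling whose vertices are one $L$-orbit of centers in type I, and all centers in type II. It is $\Pi$-invariant, and $\Pi$ is transitive on its vertices. A vertex stabilizer contains a rotation of order $4$, so $\Pi$ is also transitive on edges and on squares. In type I the stabilizer of a square contains a rotation of order $4$ as well. In both types Lemma~\ref{cells} gives
\begin{equation}\label{plane}
c(\Pi)\le1+t+t^2\le\varphi_2 .
\end{equation}
Together with \eqref{line} and Lemma~\ref{sub}, this shows that $c(\Pi)\le(1+t)^2$ whenever $m=2$.

We turn to degree $4$.

\begin{lemm}\label{three}
Suppose that $G$ is irreducible of degree $4$ and maps onto neither $\Z/4$ nor $D_8$. Then $-1\in G$, the group $E=G/\{\pm1\}$ is elementary abelian, and the quadratic form $q$ on $E$ defined by $g^2=(-1)^{q(g)}$ is, in suitable coordinates, one of
\[
x^2+xy+y^2,\qquad xy+z^2,\qquad xy+zw,
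\]
with $\dim E=2,3,4$ respectively.
\end{lemm}

\begin{proof}
By irreducibility, the only central involution of $G$ is $-1$. Write $G$ as a group of signed permutation matrices, and let $D$ be its diagonal subgroup. The image of $G$ in $S_4$ is a transitive $2$-group other than $\Z/4$ and $D_8$, so it is the four-group $\{1,a,b,c\}$, where $a=(12)(34)$.

Suppose that $D$ contains a matrix of determinant $-1$. Then it contains all diagonal sign matrices. Multiplying the signs within $\{1,2\}$ and within $\{3,4\}$ then maps $G$ onto $\{\pm1\}\wr\Z/2=D_8$, which is excluded. Hence $D/\{\pm1\}$ lies in the four-group $\{1,d_a,d_b,d_c\}$, where $d_a$ is the class of the nonscalar sign matrices which are constant on the orbits of $a$, and similarly for $b$ and $c$. These classes are fixed by $G$. An element of $G/\{\pm1\}$ lying over $a$ has square $1$ or $d_a$, and similarly for $b$ and $c$.

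Suppose that one of these squares is nontrivial, say $d_a$. Choose a character of $\{1,d_a,d_b,d_c\}$ which is nontrivial on $d_a$ and trivial on $d_b$, and divide $G/\{\pm1\}$ by its kernel in $D/\{\pm1\}$. The quotient has order $8$ and maps onto a four-group. It has an element of order $4$, and an involution over $b$. So it is $\Z/4\times\Z/2$ or $D_8$, a contradiction. Thus $E$ is elementary abelian, and $2\le\dim E\le4$.

The form $q$ does not vanish on any nonzero vector of the radical of its polar form, since $-1$ is the only central involution. If $\dim E=2$, then $q\ne xy$ because $G\ne D_8$. If $\dim E=4$, then $q$ vanishes on the plane $D/\{\pm1\}$. The classification of quadratic forms over $\Z/2$ leaves the three listed forms.
\end{proof}

\begin{prop}\label{four}
If $G$ is as in Lemma~\ref{three}, then $c(\Pi)\le\varphi_4$.
\end{prop}

\begin{proof}
Let $H$ be a subgroup of $G$ which contains an element of square $-1$ and preserves a rational plane $U$. Then $\Pi_H$ acts on $V/U$ through a group of type I or II. Apply Lemmas~\ref{cells} and \ref{sub} to its square tiling. If an element of $H$ has order $4$ on $V/U$, then its square is $-1$, so it has order $4$ on $U$. By \eqref{plane}, a $j$-cell whose stabilizer contains a rotation of order $4$ contributes at most $t^j(1+t+t^2)$. Any other $j$-cell contributes at most $t^j(1+t)^2$. Therefore
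\begin{equation}\label{types}
c(\Pi_H)\le C\ \text{ in type I},\qquad c(\Pi_H)\le C+t^3\ \text{ in type II},
\end{equation}
where $C=1+2t+4t^2+2t^3+t^4$.

The form $q\in H^2(E)$ is the class of the extension $G\to E$. So $q$ and $\Sq^1q$ vanish in $H^*(G)$. We claim that
\begin{equation}\label{claim}
(1+t^2)\,c(\Pi)\le(1+t+t^2)\bigl(C+\tfrac23t^3\bigr).
\end{equation}

\emph{Case 1.} Let $q=x^2+xy+y^2$ or $xy+z^2$. Then $\Sq^1q=xy(x+y)$. On each of the hyperplanes $x=0$, $y=0$ and $x=y$, the form $q$ is the square of a nonzero linear form. So the corresponding subgroup $H$ is $\Z/4$ or $\Z/4\times\Z/2$. It preserves a rational plane $U$ and acts on $V/U$ through $\Z/4$, which gives type I. Now \eqref{claim} follows from \eqref{types} and Lemma~\ref{index}(b).

\emph{Case 2.} Let $q=xy+zw$. Identify $E$ with the $2\times2$ matrices over $\Z/2$ and $q$ with the determinant. The nonzero zeros of $q$ are the nine matrices $s=a\otimes b$ of rank one. We arrange them in a $3\times3$ array, with rows indexed by $a$ and columns by $b$. Lifts to $G$ of two entries anticommute exactly when the entries lie in different rows and different columns.

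Let $u_s\in H^1(G)$ be the polar pairing with $s$, and let $H_s=\ker u_s$. Modulo $q$ we have
\[
\Sq^1q=xy(x+y)+zw(z+w)\equiv xy(x+y+z+w).
\]
The right side is $u_{s_1}u_{s_2}u_{s_3}$, where $s_1,s_2,s_3$ are the three entries $a\otimes a$. The group $\GL(2;\Z/2)^2$ preserves $q$ and permutes the rows and the columns arbitrarily. So $u_{s_1}u_{s_2}u_{s_3}=0$ in $H^*(G)$ for all triples lying in distinct rows and distinct columns. Averaging Lemma~\ref{index}(b) over these ordered triples gives
\[
(1+t^2)\,c(\Pi)\le(1+t+t^2)\cdot\frac19\sum_sc(\Pi_{H_s}).
\]

Choose a lift of $s$. It is an involution conjugate to its negative, so its eigenspaces are two rational planes $U_s$ and $W_s$. Its centralizer is $H_s$, which contains an element of square $-1$. We let $\Pi_{H_s}$ act on $W_s=V/U_s$. By \eqref{types}, it suffices to show that this action has type II for at most six $s$.

Each row and each column lifts to an elementary abelian subgroup $R$ of order $8$ in $G$. The elements of $R$ other than $\pm1$ have trace zero. So $V$ is a sum of four rational lines $\ell_1,\dots,\ell_4$ on which $R$ acts as the group of all even sign changes. For an entry $s$ of this row or column, call $R$ \emph{deficient at $s$} if no element of $\Pi_R$ acts on $W_s$ as the reflection in a line.

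Suppose that $R$ is deficient at two entries $s\ne s'$. After renumbering, $W_s=\ell_1+\ell_2$ and $W_{s'}=\ell_1+\ell_3$. The group $\Pi_R$ acts on the first coordinate through an infinite dihedral group. This group has two generators, whereas $R$ needs three. So some $\gamma\in\Pi_R$ acts trivially on the first coordinate and has nontrivial linear part. That linear part is $-1$ on two of $\ell_2,\ell_3,\ell_4$. Hence $\gamma$ acts as a reflection on $W_s$ or on $W_{s'}$, a contradiction.

There are six groups $R$, so for at least three entries $s$ neither the row nor the column is deficient at $s$. For such an $s$ we obtain two reflections of $W_s$, one from the row and one from the column. Their linear parts are not scalar, so they lie over entries other than $s$, and therefore anticommute. The two mirrors meet in a point whose stabilizer is dihedral of order $8$, which is the whole holonomy group on $W_s$. So the action has type I, and \eqref{claim} is proved.

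Finally,
\begin{multline*}
(1+t^2)(1+t)^4-(1+t+t^2)\bigl(C+\tfrac23t^3\bigr)\\
=\tfrac13\,t(1-t)(3+3t+t^2-t^3)\ \ge\ t(1-t)(1+t^2)
\end{multline*}
for $0<t\le1$. With \eqref{claim} this gives $c(\Pi)\le\varphi_4$.
\end{proof}

\section{Bounds on Betti numbers}\label{sect:bound}

Put $d_2=4$, and $d_p=p-1$ for odd $p$.

\begin{defi}
A finite $p$-subgroup $G$ of $\GL(m;\Q)$ is \emph{tame} if, for every subgroup $H$ and every irreducible $H$-summand $U$ of degree greater than $d_p$, the image of $H$ in $\GL(U)$ maps onto $\Z/p^2$ or $D_8$.
\end{defi}

Tameness passes to subgroups, and to the induced groups on invariant subspaces and quotients. A group whose irreducible summands all have degree at most $d_p$ is tame.

\begin{lemm}\label{classes}
Abelian $p$-groups, quaternion-free $2$-groups and metacyclic $2$-groups are tame in every rational representation. Moreover, a quaternion-free $2$-group which is not elementary abelian maps onto $\Z/4$ or $D_8$.
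\end{lemm}

\begin{proof}
Each class is closed under subgroups and quotients. So consider a group $G$ in one of them which is irreducible of degree greater than $d_p$. If $G$ is abelian, then it is cyclic of order at least $p^2$.

Let $G$ be a metacyclic $2$-group with no quotient $\Z/4$. Its abelianization has order $4$, so $G$ is dihedral, semidihedral or generalized quaternion \cite[III.11.9]{hupp}. These groups map onto $D_8$, except for $Q_8$, whose irreducible rational representations have degree at most $4$.

It remains to prove the last statement. Divide $G$ by a normal subgroup which has index $2$ in its Frattini subgroup. We obtain a central extension of an elementary abelian group by $\Z/2$, given by a nonzero quadratic form $q$. As $G$ is quaternion-free, $q$ does not restrict to $x^2+xy+y^2$ on any plane. Both $xy+z^2$ and $xy+zw$ have such a plane, so by the classification of quadratic forms $q$ is $x^2$ or $xy$ in suitable coordinates. Then $G$ maps onto $\Z/4$ or $D_8$.
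\end{proof}

\begin{prop}\label{tame}
If $G$ is tame, then $c(\Pi)\le(1+t)^m$. If in addition $G$ is not diagonalizable, then $c(\Pi)\le\varphi_m$.
\end{prop}

\begin{proof}
We use induction on $m$, and for fixed $m$ on $|G|$. The case $m=1$ is \eqref{line}.

If $G$ is reducible, choose $U$ so that $V/U$ is irreducible of the largest possible degree $k$, and apply Lemma~\ref{sub}. If $k=1$, this gives $(1+t)^m$, and $G$ is diagonalizable. If $k\ge2$, it gives $\varphi_k(1+t)^{m-k}\le\varphi_m$.

Let $G$ be irreducible with $m\ge2$. If $m\le p$, then by $(*)$ either Lemma~\ref{odd} or \eqref{plane} applies. If $m>p$, then no subgroup of index $p$ is diagonalizable, since an invariant line of such a subgroup would generate a $G$-invariant subspace of dimension at most $p$. So if $G$ maps onto $\Z/p^2$ or $D_8$, Corollary~\ref{descend} and induction give $c(\Pi)\le\varphi_m$. Otherwise tameness forces $p=2$ and $m=4$, and Proposition~\ref{four} applies.
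\end{proof}

\begin{prop}\label{general}
Let $t<1$ and $\theta=(1+t)(1-t)^{-1/4}$. Then $c(\Pi)\le\theta^m$ for every $p$-group $G$.
\end{prop}

\begin{proof}
By Lemma~\ref{sub}, induction on $m$ and Proposition~\ref{tame}, we may assume that $G$ is irreducible with $m>d_p$. Then $G$ permutes the terms of a decomposition of $L\otimes\Q$ into $r=m/d_p$ subspaces of dimension $d_p$. For odd $p$ this is $(*)$. For $p=2$, the stabilizer of a line in $(*)$ has index $4$ in some subgroup of $G$, and this subgroup collects the lines into blocks of four.

Let $H$ be the kernel of the action on the $r$ subspaces. Then $H$ is tame. Its index $p^k$ divides $r!$, so $k\le r/(p-1)\le m/4$. Now apply Corollary~\ref{descend} and Proposition~\ref{tame}.
\end{proof}

Call a Bieberbach group \emph{admissible} if its holonomy group is a $p$-group, and either this group is tame or the dimension satisfies condition (1) of Theorem~\ref{main}. Let $\G$ be admissible of dimension $n$, let $U$ be an invariant rational subspace, and let $K$ be a finite subgroup of the image of $\G$ acting on $V/U$. Since $\G_K$ is torsion-free, it acts faithfully on a translate of $U$. It is an admissible group of dimension $\dim U$.

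\begin{prop}\label{flat}
An admissible group $\G$ of dimension $n$ satisfies $P(\G)\le(1+t)^n$. If $n\ge1$ and its holonomy has no summand of degree one, then $P(\G)\le\varphi_n$.
\end{prop}

\begin{proof}
In the tame case, which includes $n\le1$, this is Proposition~\ref{tame}. Otherwise we use induction on $n$, and the theorem of Hiss and Szczepa\'nski \cite{hi-sz} that the rational holonomy representation of a Bieberbach group of dimension at least $2$ is reducible. It gives an irreducible quotient $V/U$ of degree $m\le n/2$. Thus $m<8$ if $p=2$, and $m<p(p-1)$ if $p$ is odd. By $(*)$ we have $m\le d_p$, so the group $\Pi$ by which $\G$ acts on $V/U$ has tame holonomy. By induction $P(\G)\le c(\Pi)(1+t)^{n-m}$, and Proposition~\ref{tame} gives both assertions.
\end{proof}

In Theorem~\ref{main}, the preimage of $G_p$ in $\pi_1(M)$ is admissible by Lemma~\ref{classes}. So the inequality of that theorem follows from \eqref{transfer} and Proposition~\ref{flat} with $t=1$.

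The other two theorems use the following construction. Let $\G$ be torsion-free, and let $\Delta$ be a polycyclic normal subgroup of Hirsch length $n$ with infinite abelianization, such that $\G/\Delta$ is a finite $p$-group. Write $\Delta/\Delta'\cong\Z^m$ for the largest torsion-free abelian quotient of $\Delta$. Since $H^2(\G/\Delta;\R^m)=0$, the translation action of $\Z^m$ on $\R^m$ extends to an affine action of $\G/\Delta'$, which preserves some Euclidean metric. This gives an epimorphism
\begin{equation}\label{quot}
\G\to\Pi,\qquad\dim\Pi=m\ge1,
\end{equation}
where the holonomy group of $\Pi$ is a quotient of $\G/\Delta$. For finite $K\subset\Pi$ we have $\G_K\cap\Delta=\Delta'$. So $\G_K$ has Hirsch length $n-m$, and $\G_K/\Delta'$ embeds in $\G/\Delta$.

\begin{proof}[Proof of Theorem~\ref{main1}]
By \eqref{transfer} it suffices to consider torsion-free groups $\G$ with a finitely generated nilpotent normal subgroup $\Delta$ of Hirsch length $n$, such that $\G/\Delta$ is a $p$-group as in condition (2). If $n=0$, then $\G$ is trivial. Otherwise \eqref{quot}, Lemma~\ref{classes}, Proposition~\ref{tame} and induction on $n$ give $P(\G)\le(1+t)^m(1+t)^{n-m}$. Take $t=1$.

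Now let $p=2$ and let $\G/\Delta$ be quaternion-free. We prove $b_i(\G)\le\binom ni$ by induction on $n$, and for fixed $n$ on $|\G/\Delta|$. If $\G/\Delta$ is not elementary abelian, it maps onto $\Z/4$ or $D_8$, so it has nonzero classes $u,v$ of degree one with $uv=0$. Then Lemma~\ref{index}(a) applies. If $\G/\Delta$ is elementary abelian, the holonomy in \eqref{quot} is diagonalizable, so $\G$ maps onto a crystallographic group of dimension one. The stabilizers of a vertex and of an edge are groups of the same kind with Hirsch length $n-1$. Lemma~\ref{cells} gives $b_i(\G)\le\binom{n-1}i+\binom{n-1}{i-1}=\binom ni$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Betti numbers depend only on the characteristic, and the rational ones do not exceed those mod $p$. So we may take $F=\Z/p$.

Let $\G$ be torsion-free and virtually polycyclic of Hirsch length $n$, and let $t<1$. We claim that $P(\G)\le\theta^n$. If $n\ge1$, choose a poly-$\Z$ normal subgroup $\Delta$ of finite index. By \eqref{transfer} we may assume that $\G/\Delta$ is a $p$-group. The claim then follows from \eqref{quot}, Proposition~\ref{general} and induction on $n$.

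The group $\G=\pi_1(M)$ has Hirsch length $n$. For odd $p$ we may assume by \eqref{transfer} that $M$ is orientable. Then $b_i=b_{n-i}$ for every $p$, so
\[
\beta(M;\Z/p)\le\sum_ib_i\,\frac{t^{i-n/2}+t^{n/2-i}}2=t^{-n/2}P(\G)\le\bigl(\theta/\sqrt t\,\bigr)^n.
\]
At $t=1/2$ we have $\theta/\sqrt t=3/\sqrt[4]2$.
\end{proof}

\section{The case of equality}\label{sect:equal}

Tori, and real Bott manifolds when $p=2$, have total Betti number $2^n$. We prove the converse first for $p$-group holonomy.

\begin{prop}\label{equal}
Let $\G$ be admissible of dimension $n$ with $\sum_ib_i(\G)=2^n$. Then $\G\cong\Z^n$ if $p$ is odd, and $\G\cong\G(A)$ for some $A\in\T(n)$ if $p=2$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Regard $P(\G)$ as a polynomial $f(t)$. Since the holonomy is a $p$-group, Poincar\'e duality holds mod $p$, and it gives $f'(1)=nf(1)/2=n2^{n-1}$. If $f(t)\le\varphi_n$ for all $t\in(0,1]$, then equality at $t=1$ would give $f'(1)\ge n2^{n-1}+1$. So by Proposition~\ref{flat} the holonomy has a summand of degree one.

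Thus $\G$ acts on a line $V/U$ through an infinite cyclic group or, if $p=2$, possibly through an infinite dihedral group. Let $\Lambda$ be the kernel of this action. Let $\G_0$ and $\G_1$ be the stabilizers of a vertex and of an adjacent edge in the subdivision used for \eqref{line}. In the cyclic case both equal $\Lambda$. In the dihedral case both contain $\Lambda$ with index $2$, and together they generate $\G$.

The groups $\G_0$ and $\G_1$ are admissible of dimension $n-1$. By Lemma~\ref{cells} and Proposition~\ref{flat}, both have total Betti number $2^{n-1}$, and the spectral sequence degenerates at $E^1$. So the induction hypothesis applies to them, $b_i(\G)=\binom ni$, and $H_1(\G_0)\to H_1(\G)$ is injective. The map $H_1(\G_1)\to H_1(\G)$ is also injective, because in the dihedral case we may use the other orbit of reflection points as vertices.

If $p$ is odd, then $\G=\Z^{n-1}\rtimes\Z$. The monodromy has finite order, and it is trivial mod $p$ by the injectivity. By Minkowski's lemma $\G=\Z^n$.

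Let $p=2$. The injectivity means that $\G_j^2=\G_j\cap\G^2$ for $j=0,1$. Since $\G_j^2\subset\Lambda\subset\G_j$, we obtain
\[
\G_0^2=\Lambda\cap\G^2=\G_1^2 .
\]
Call this group $\Delta$. By \eqref{bott} it is free abelian of rank $n-1$. Being abelian and normal in $\G$, it consists of translations, and it spans $U$.

We claim that $\G$ acts trivially on $\Delta/2\Delta$. By \eqref{bott} this holds for $\G_0$ and $\G_1$, which settles the dihedral case. In the cyclic case $\G$ acts trivially on $H_1(\Lambda)=\Lambda/\Delta$. So conjugation by an element of $\G$ sends $s\in\Lambda$ to $sv$ with $v\in\Delta$. We have $(sv)^2\equiv s^2$ modulo $2\Delta$, and the elements $s^2$ generate $\Delta$. This proves the claim.

Hence the square of every holonomy element is trivial on $U$. It is also trivial on $V/U$ and has finite order, so it is trivial. Therefore $\G^2$ consists of translations, and Lemma~\ref{recog} applies.
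\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose that $\beta(M;\Z/p)=2^n$. Let $\G=\pi_1(M)$, and let $\G'$ be the preimage of $G_p$. By \eqref{transfer} and Proposition~\ref{flat}, restriction $H^*(\G)\to H^*(\G')$ is an isomorphism, and Proposition~\ref{equal} applies to $\G'$.

If $p$ is odd, then $\G'$ is the translation lattice and the holonomy group acts trivially on $H^1(\G')$. By Minkowski's lemma $M$ is a torus.

If $p=2$, then $b_i(\G)=\binom ni$ and $\G'\cap\G^2=(\G')^2$. This subgroup has odd index in $\G^2$, and it consists of translations by \eqref{bott}. By Lemma~\ref{recog}, $M$ is affinely diffeomorphic to a real Bott manifold.
\end{proof}

\begin{rema}
The argument does not cover, for example, the central product of $Q_8$ and $D_8$ in degree $8$, or the nonabelian groups of odd order $p^3$ in degree $p(p-1)$. By Lemma~\ref{sub} and \eqref{quot}, inequality \eqref{conj} would follow for all the manifolds of Theorem~\ref{main2} if one knew that $c(\Pi)\le2^m$ at $t=1$ for every irreducible $p$-group $G$. We do not know whether this holds.
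\end{rema}

\end{document}
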